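# The price of adaptation: the Adaptive Metropolis algorithm mixes in time $d^{5/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the law of the unconstrained Adaptive Metropolis algorithm after $n$ iterations, for a Gaussian target $N(\mu,\Sigma)$ in high dimension $d$. The algorithm learns $\Sigma$ in order $d^2\log^2(\kappa d)$ iterations, where $\kappa$ measures the error of the initial guess, but it is not then sampling from the target. We prove that for $n$ of order $d^{5/2}$, and at later polynomial times, its law is asymptotically Gaussian with covariance $\Sigma/(1+d^2/(hn))$, where $h$ is the speed constant of optimal scaling theory. Its total variation mixing time is therefore an explicit multiple of $d^{5/2}$, with no cutoff, even if it starts from the true covariance. Stopping the adaptation saves a factor $\sqrt d$, up to logarithms.

## 1. Introduction

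This paper asks how much an adaptive MCMC algorithm is harmed by its own adaptation. We take the Adaptive Metropolis (AM) algorithm of Haario, Saksman and Tamminen [8], whose proposal covariance is a multiple of the empirical covariance of its past, and run it on a $d$-dimensional Gaussian target. How many iterations are needed before its output has nearly the right distribution?

A natural guess is the time needed to learn the target covariance, since a well-tuned Metropolis chain mixes in $O(d\log d)$ steps. This guess is wrong. For polynomially conditioned targets, learning takes order $d^2\log^2 d$ iterations, while mixing takes order $d^{5/2}$. The empirical covariance behaves like an adversary in the sense of Craiu et al. [5]: it is always slightly inflated in the direction of the current state. The algorithm thus imitates a position-dependent proposal whose Hastings correction has been left out. It samples from a Gaussian which is too narrow, by an amount that we identify exactly.

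The convergence theory of adaptive MCMC mostly concerns the limit $n\to\infty$ in a fixed dimension [3, 5, 8, 14, 17]. In particular, [5] uses the stability of adversarial chains to validate a bounded form of AM, while Vihola [18] treats the unconstrained form for flat and one-dimensional targets. Sharp dimension dependence is known for nonadaptive Metropolis chains [2, 13], and Hird, Maire and Negrea [10] give finite-time bounds for schemes which first learn a preconditioner and then apply it. The slowness of AM in high dimensions has been observed numerically [4, 15], and adapting to a short window of the past is known to cause bias [7]. We know of no earlier determination of the mixing time, or of the finite-time bias, of AM in high dimensions.

Section 2 gives the setup and Section 3 the results. After some lemmas in Section 4, we prove that the process is stable (Section 5) and learns the covariance (Section 6). Sections 7 to 9 identify its law, and Section 10 derives the corollaries.

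## 2. Formal setup and assumptions

Let $\pi=N(\mu,\Sigma)$ on $\mathbf R^d$, and fix $\ell>0$. For positive definite $S$, let $P_S$ be the Metropolis kernel for $\pi$ with $N(0,\ell^2S/d)$ increments. The AM algorithm starts from a point $X_1=x_1$ and a positive definite matrix $A_1$. It sets
$$M_n=\frac1n\sum_{k=1}^nX_k,\qquad A_n=A_1+\sum_{k=1}^n(X_k-M_n)(X_k-M_n)^T,\qquad S_n=\frac{A_n}{n},$$
and draws $X_{n+1}$ from $P_{S_n}(X_n,\cdot)$. The matrices $S_n$ are never truncated or projected. With $\Phi$ the standard normal distribution function, let
$$h=2\ell^2\Phi(-\ell/2).$$
This is the speed of the diffusion limit in [13]. Its maximum, about $1.33$, is attained at $\ell\approx2.38$.

Fix constants $K_0\ge1$ and $q\ge3$. Throughout, we assume:

**(A1)** $(x_1-\mu)^T\Sigma^{-1}(x_1-\mu)\le K_0d$ and $\operatorname{tr}(\Sigma^{-1}A_1)\le K_0d$.

**(A2)** $A_1\succeq\Sigma/\kappa$, where $1\le\kappa\le\exp(d^{1/8})$.

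For example, one may start at the mode with $A_1=\lambda_{\min}(\Sigma)I$, and then $\kappa$ is the condition number of $\Sigma$. We put
$$L=\log(\kappa d),\qquad T=\lceil d\log^2d\rceil .$$

We consider times up to $d^q$, and $d$ is always sufficiently large. Constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\ell,K_0,q$. A quantity is *negligible* if it is $O(d^{-p})$ for every $p$, uniformly in the time indices and in $(\pi,x_1,A_1)$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. This property is preserved by intersecting polynomially many events. By Markov's inequality, any conditional probability of the complement is then negligible w.o.p. Since $q$ is arbitrary, we may ignore short overshoots of the horizon $d^q$.

## 3. Main results

### 3.1. The law of the algorithm

Our main result identifies the distribution from which AM actually samples.

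**Theorem 1.** *For all $n$ with $d^{5/2}/\log d\le n\le d^q$,*
$$\left\|\mathcal L(X_n)-N\Big(\mu,\ \frac{\Sigma}{1+d^2/(hn)}\Big)\right\|_{TV}\le d^{-1/12}\,\frac{d^{5/2}}{n}.$$

The proof is completed in Section 9.

### 3.2. Mixing time and bias

The error in Theorem 1 is of smaller order than the distance from the shrunken Gaussian to $\pi$. This gives the exact convergence profile.

**Corollary 2.** *Write $\tau=n/d^{5/2}$. As $d\to\infty$, uniformly over the range of Theorem 1,*
$$\|\mathcal L(X_n)-\pi\|_{TV}=(1+o(1))\left[2\Phi\Big(\frac1{2\sqrt2\,h\tau}\Big)-1\right].$$
*Hence, if $t_{\rm mix}(\epsilon)$ is the first time from which this distance stays at most $\epsilon\in(0,1)$ until time $d^q$, then*
$$\frac{t_{\rm mix}(\epsilon)}{d^{5/2}}\longrightarrow\frac1{2\sqrt2\,h\,\Phi^{-1}\big(\frac{1+\epsilon}2\big)}.$$

For $\ell=2.38$, this gives $t_{\rm mix}(1/4)\approx0.84\,d^{5/2}$. The limit does not depend on the initial conditions. By conditioning, it holds even when $A_1=\Sigma$ and $X_1\sim\pi$, in which case the nonadaptive chain would be exactly stationary.

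**Corollary 3.** *Uniformly over the range of Theorem 1,*
$$\frac1d\,\mathbf E\big[(X_n-\mu)^T\Sigma^{-1}(X_n-\mu)\big]=1-(1+o(1))\frac{d^2}{hn}.$$

Both corollaries are derived in Section 10.

**Remark 1.** Suppose we estimate the second moments of the $d$ coordinates of $\Sigma^{-1/2}(X-\mu)$ from iterations $n+1,\dots,2n$. By Corollary 3, the average bias is $-(\log2+o(1))d^2/(hn)$, so the average mean squared error is at least $cd^4/n^2$. For the stationary chain $P_\Sigma$ it is $O(d/n)$. The adaptation bias therefore exceeds the usual Monte Carlo error until $n$ is of order $d^3$.

### 3.3. A result on learning the covariance

The next result shows that the delay in Corollary 2 is not caused by a poor covariance estimate.

**Theorem 4.** (a) *There are constants $\lambda,K,C_1>0$ such that, with $T_1=C_1d^2L^2$, the following hold w.o.p. for all $T_1\le n\le d^q$:*
$$S_n\succeq\lambda\Sigma,\quad \operatorname{tr}(\Sigma^{-1}S_n)\le Kd,\quad |\Sigma^{-1/2}(X_n-\mu)|^2\le Kd,\quad |\Sigma^{-1/2}(M_n-\mu)|^2\le Kd. \tag{1}$$

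(b) *Suppose $A_1=\Sigma/\kappa$. For each $\epsilon>0$ there is $c_\epsilon>0$ such that, with probability at least $1-\epsilon$, we have $\det(\Sigma^{-1}S_n)^{1/d}\le(\kappa d)^{-1/2}$ for all $d\le n\le c_\epsilon d^2L^2$.*

Thus the order $d^2L^2$ is sharp, even for $\kappa=1$. The proof is in Section 6.

**Corollary 5.** *If the adaptation is stopped at a fixed time $n\in[T_1,d^q]$, then $\|\mathcal L(X_{n+T})-\pi\|_{TV}$ is negligible. The frozen kernel has spectral gap at least $c/d$ w.o.p.*

So for $\kappa$ polynomial in $d$, finite adaptation samples in $O(d^2\log^2d)$ iterations, whereas continual adaptation needs order $d^{5/2}$.

**Remark 2.** Theorem 4(a) is a quantitative form of the containment condition of [5, 14]. Combining it with diminishing adaptation, through the coupling of [14], bounds the error only by $d^3/n$ up to logarithms, and gives no lower bound.

**Remark 3.** Our results are asymptotic in $d$, and concern Gaussian targets over polynomial horizons. We expect a similar effect for other smooth targets, but do not prove it.

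## 4. Some preliminary lemmas

The algorithm is affine equivariant, so from now on $\mu=0$ and $\Sigma=I$. Write $U(x)=|x|^2/2$, $U_k=U(X_k)$ and $Y_k=X_k-M_k$. Then
$$A_k=A_{k-1}+\tfrac k{k-1}Y_kY_k^T. \tag{2}$$
At time $k$ we draw an increment $Z_k$ and an independent standard exponential variable $E_k$. We accept when $\Delta_k:=U(X_k+Z_k)-U_k\le E_k$. Let $\mathcal F_k$ be the history before these draws. The operator, Frobenius and trace norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$.

### 4.1. Facts about Metropolis steps

**Lemma 6.** *Let $Z\sim N(0,\Gamma)$, $\Delta=U(x+Z)-U(x)$, $\alpha=\min(1,e^{-\Delta})$ and $\alpha^+=\alpha\mathbf 1_{\Delta>0}$. Then*
$$\mathbf E[\alpha Z]=-\Gamma\,\mathbf E[\alpha^+(x+Z)],\qquad \mathbf E[\alpha Z^T\Gamma^{-1}Z]=d\,\mathbf E\alpha-\mathbf E[\alpha^+Z\cdot(x+Z)].$$
*Also $\mathbf E\alpha\ge\frac12e^{-\operatorname{tr}\Gamma/2}$, and $\mathbf E[\alpha\zeta^2]\ge\frac12e^{-3\operatorname{tr}\Gamma/2}$ for each linear function $\zeta$ of $Z$ with variance one.*

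*Proof.* The identities are Gaussian integration by parts, since $\nabla_Z\alpha=-\alpha^+(x+Z)$. For the inequalities, note that $\alpha(Z)+\alpha(-Z)\ge e^{-|Z|^2/2}$. Apply Jensen's inequality under the law of $Z$ and under this law weighted by $\zeta^2$, using $\mathbf E[\zeta^2|Z|^2]\le3\operatorname{tr}\Gamma$. ∎

**Lemma 7.** *For each $\epsilon>0$ there is $p(\epsilon)>0$, depending only on $\epsilon$ and $\ell$, with the following property for large $d$. If $\operatorname{tr}S\le Kd$ and $Q:=x^TS(S+KI)^{-1}x\ge\epsilon Kd$, where $K>0$ is arbitrary, then the proposal of $P_S$ at $x$ satisfies $\mathbf P(\Delta\le-K)\ge p(\epsilon)$.*

*Proof.* Let $\beta=2\ell^2+2$ and $\theta=\beta K/Q$, so $\theta\le1$ for large $d$. Put $z=-\theta S(S+KI)^{-1}x$. Then $x\cdot z=-\beta K$ and $|z|^2\le\beta K$.

Let $Z\sim N(0,\Gamma)$ with $\Gamma=\ell^2S/d$. By symmetry and Markov's inequality, with probability at least $1/4$ we have both $(x+z)\cdot Z\le0$ and $|Z|^2\le2\ell^2K$. In that case $U(x+z+Z)-U(x)\le-K$.

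The density of $N(z,\Gamma)$ with respect to $N(0,\Gamma)$ has second moment $\exp(z^T\Gamma^{-1}z)$, and
$$z^T\Gamma^{-1}z\le \frac{d\theta^2Q}{\ell^2K}\le\frac{\beta^2}{\ell^2\epsilon}.$$
Cauchy–Schwarz gives the result with $p(\epsilon)=\frac1{16}e^{-\beta^2/(\ell^2\epsilon)}$. ∎

**Lemma 8.** *Let $S\succeq\lambda I$ and $\operatorname{tr}S\le Kd$. Then $P_S$ has spectral gap at least $c/d$. If also $|x|^2\le Kd$, there is a probability measure $\nu$ with*
$$\|P_S^T(x,\cdot)-\nu\|_{TV}\le e^{-cT},\qquad\chi^2(\nu,\pi)\le e^{-c\log^2d}.$$
*Here $c>0$ depends only on $\lambda,K,\ell$.*

*Proof.* We use the following results of Andrieu, Lee, Power and Wang [2, Sections 2–4]. Let $P$ be a Metropolis kernel with $N(0,I)$ increments, whose target has an $a$-strongly convex potential, and whose acceptance probability is everywhere at least $\alpha_0$. Then $P$ is a positive operator, and its conductance profile satisfies
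$$\mathcal C(v)\ge c(\alpha_0)\min\{1,\sqrt{a\log(1/v)}\},\qquad 0<v\le\tfrac12 .$$
Its spectral gap is at least $\mathcal C(\frac12)^2/2$. If the initial law has $\chi^2$-divergence $u$ from the target, this divergence is at most $\epsilon<1$ after
$$2+4\int_{\min(4/u,1/2)}^{1/2}\frac{dv}{v\,\mathcal C(v)^2}+\frac{\log(8/\epsilon)}{\mathcal C(1/2)^2}$$
steps.

In coordinates where the increments of $P_S$ are standard, we have $a\ge\ell^2\lambda/d$. Lemma 6 gives $\alpha_0\ge c$. This proves the gap bound, and bounds the displayed time by $C(\log(2+u)+d\log(d/\epsilon))$.

The first accepted move from $x$ has density at most $\alpha_0^{-1}\det(\ell^2S/d)^{-1/2}e^{U(x)}\le e^{Cd\log d}$ with respect to $\pi$. Take $\nu$ to be the law at time $T$, given that this move occurs within $T/2$ steps. ∎

### 4.2. Two probability lemmas

**Lemma 9.** *Let $0\le\xi_k\le B$ be $\mathcal F_{k+1}$-measurable, and let $\bar\xi_k=\mathbf E[\xi_k\mid\mathcal F_k]$. With probability at least $1-2e^{-s}$, for all $n$,*
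$$\sum_{k\le n}\xi_k\le2\sum_{k\le n}\bar\xi_k+Bs,\qquad\sum_{k\le n}\bar\xi_k\le2\sum_{k\le n}\xi_k+2Bs.$$

*Proof.* Both $\exp\sum(\xi_k-2\bar\xi_k)/B$ and $\exp\sum(\bar\xi_k/2-\xi_k)/B$ are supermartingales. Apply the maximal inequality. ∎

The next lemma is the usual second moment calculation for mixtures; compare [11].

**Lemma 10.** *Let $D$ be a random symmetric matrix with $\|D\|_F\le b\le1/2$. Then the mixture $\mathbf E\,N(0,I+D)$ has $\chi^2$-divergence at most $\frac12\|\mathbf ED\|_F^2+Cb^4$ from $N(0,I)$.*

*Proof.* Let $D'$ be an independent copy of $D$. Gaussian integration shows that one plus the divergence equals $\mathbf E\det(I-DD')^{-1/2}$. Since $\|DD'\|_1\le b^2$, we have $\det(I-DD')^{-1/2}=1+\frac12\operatorname{tr}(DD')+O(b^4)$. ∎

We also use Azuma's inequality, both for conditionally sub-Gaussian increments and for bounded increments in a Hilbert space [12]. Finally, the Hanson–Wright inequality [16] states that for symmetric $B$ and $u>0$,
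$$\pi\big\{x:|x^TBx-\operatorname{tr}B|>C(\|B\|_F\sqrt u+\|B\|u)\big\}\le2e^{-u}. \tag{3}$$

## 5. Stability of the adaptive process

Since $U_{k+1}\le U_k+E_k$, w.o.p. we have
$$E_k\le\log^2d\quad\text{and}\quad|X_k|^2\lesssim d+k\qquad\text{for all }k\le d^q. \tag{4}$$
When applying Lemma 9, we truncate the summands according to (4) and take $s=\log^2d$.

**Proposition 11.** *There is a constant $K_1$ such that w.o.p. $\operatorname{tr}S_n\le K_1d$ and $|M_n|^2\le K_1d$ for all $n\le d^q$.*

*Proof.* We shall choose a small $\epsilon$ and then a large $K$. In this proof the implied constants depend on neither, and $d$ is large in terms of both. Put
$$Q_k=X_k^TS_k(S_k+KI)^{-1}X_k\le|X_k|^2,\qquad Q_n^*=\max_{m\le n}\frac1m\sum_{k\le m}Q_k.$$

*Step 1: $|M_n|^2\lesssim d+Q_n^*$.* Let $j=\lceil n/\sqrt d\rceil$, and let $v_k=M_k-M_j$ for $j\le k\le n$. Keeping only the first $j$ points in $A_k$ gives $A_k\succeq jv_kv_k^T$. Hence $v_k^TS_k^{-1}v_k\le\sqrt d$, and Cauchy–Schwarz gives
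$$|X_k\cdot v_k|\le\sqrt{Q_k}\,\big(|v_k|^2+Kv_k^TS_k^{-1}v_k\big)^{1/2}\le\sqrt{Q_k}\,(|v_k|+\sqrt d).$$
The vectors $D_k=kv_k=\sum_{i\le k}(X_i-M_j)$ satisfy $D_j=0$ and
$$|D_k|^2-|D_{k-1}|^2\le2D_k\cdot(X_k-M_j)\le2|D_k|(\sqrt{Q_k}+|M_j|)+2k\sqrt{dQ_k}.$$
Summing, $D^*=\max_{j\le k\le n}|D_k|$ satisfies
$$(D^*)^2\le2nD^*(\sqrt{Q_n^*}+|M_j|)+2n^2\sqrt{dQ_n^*}.$$
Therefore $|M_n|\lesssim|M_j|+\sqrt{Q_n^*}+\sqrt d$. A bounded number of iterations of $n\mapsto\lceil n/\sqrt d\rceil$ reaches $1$, and $|M_1|^2\le K_0d$.

*Step 2: if $\operatorname{tr}S_n\ge Kd$, then $\operatorname{tr}S_n\lesssim d+Q_n^*$.* The function
$$\Psi(A)=\operatorname{tr}A-Kn\log\det\Big(I+\frac A{Kn}\Big)$$
is convex, with gradient $A(A+KnI)^{-1}$. For $k\le n$, its gradient at $A_k$ is at most $S_k(S_k+KI)^{-1}$. So by (2),
$$\Psi(A_k)-\Psi(A_{k-1})\le2Y_k^TS_k(S_k+KI)^{-1}Y_k\le4Q_k+4|M_k|^2.$$
Summing and using Step 1 gives $\Psi(A_n)\lesssim n(d+Q_n^*)$. On the other hand, Jensen's inequality and the bound $\log(1+x)\le x\log2$ for $x\ge1$ give $\Psi(A_n)\ge(1-\log2)\,n\operatorname{tr}S_n$.

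*Step 3: an energy balance.* Let $I_k$ be the indicator that $\operatorname{tr}S_k\le Kd$ and $Q_k\ge\epsilon Kd$. Since $U\ge0$,
$$U_{k+1}^2-U_k^2\le2U_kE_k+E_k^2-KU_k\mathbf 1_{\Delta_k\le-K}.$$
By Lemmas 7 and 9, w.o.p. for every $m\in[d,d^q]$,
$$\sum_{k\le m}(2U_kE_k+E_k^2)\le4\sum_{k\le m}U_k+Cm\log^4d,$$
$$p(\epsilon)\sum_{k\le m}I_kU_k\le2\sum_{k\le m}U_k\mathbf 1_{\Delta_k\le-K}+Cm\log^2d.$$
Also $U_1^2\lesssim md$. So if $K$ is large in terms of $\epsilon$, then
$$\sum_{k\le m}I_k|X_k|^2\le\epsilon\Big(\sum_{k\le m}|X_k|^2+md\Big). \tag{5}$$

*Step 4: conclusion.* Work on the event that (4) and (5) hold, and suppose that $\operatorname{tr}S_k\le Kd$ for all $k<n$. By (2) and (4), $\operatorname{tr}S_n\le Kd+Cd$. Hence for $m\le n$,
$$\frac1m\sum_{k\le m}|X_k|^2\le\operatorname{tr}S_m+|M_m|^2\lesssim Kd+Q_n^*.$$
For $k<n$ we have $Q_k\le\epsilon Kd+I_k|X_k|^2$. We use (5) for $m\ge d$, and (4) for $m<d$ and for the single term $Q_n$. This gives $Q_n^*\lesssim d+\epsilon Kd+\epsilon Q_n^*$.

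For small $\epsilon$ it follows that $Q_n^*\lesssim d+\epsilon Kd$. For small $\epsilon$ and large $K$, Step 2 then rules out $\operatorname{tr}S_n\ge Kd$. Induction on $n$, together with Step 1, completes the proof. ∎

## 6. Proof of Theorem 4

Let $V_k=X_{k+1}-M_k$ and $v_k=\frac k{k+1}V_k^TA_k^{-1}V_k$. Since $A_{k+1}=A_k+\frac k{k+1}V_kV_k^T$, we have
$$\det A_{k+1}=(1+v_k)\det A_k,\qquad A_{k+1}\preceq(1+v_k)A_k,\qquad A_{k+1}^{-1}Y_{k+1}=\frac k{k+1}\,\frac{A_k^{-1}V_k}{1+v_k}. \tag{6}$$
As in the elliptical potential argument for linear bandits [1], the determinant will limit the total amount of adaptation.

**Proposition 12.** *There are constants $\lambda,C_0>0$ such that w.o.p. $S_n\succeq\lambda I$ for all $C_0d^2L^2\le n\le d^q$.*

*Proof.* Fix $n$ and let $t=\lfloor n/2\rfloor$. We work on the event of Proposition 11, and show that $A_n\succeq\lambda_0tI$ for a small constant $\lambda_0$. Let $\Lambda=C_2L$, where $C_2$ is a large constant. Implied constants below do not depend on $\lambda_0$, $C_2$ or $C_0$.

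Choose a smooth nondecreasing $f\ge0$, with $f'=0$ outside $[-2,2]$ and $f''\ge1$ on $[-1,1]$. For a fixed unit vector $w$ and $t\le k\le n$, define
$$\phi_k=w^TA_k^{-1}w,\qquad\psi_k=w^TA_k^{-1}Y_k,\qquad m_k=\min(t\phi_k,\Lambda),\qquad r_k=\sqrt{\phi_km_k/t},$$
$$F_k=d\,m_kf(\psi_k/r_k),\qquad F_k'=d\,m_kf(w^TA_k^{-1}V_k/r_k).$$
Thus $F_k'$ is the value after the Metropolis move but before the adaptation. An accepted move changes the argument of $f$ by $s_k\zeta_k$, where $\zeta_k$ is a standard normal linear function of $Z_k$ and $s_k^2=\ell^2t/(dkm_k)$. In particular, $|F_k'-F_k|\lesssim\sqrt{d\Lambda}\,|\zeta_k|$.

By Azuma's inequality, for each constant $c_0>0$,
$$\sum_{k=t}^{n-1}(F_k'-F_k)\ge\sum_{k=t}^{n-1}\mathbf E[F_k'-F_k\mid\mathcal F_k]-\frac{c_0t}2, \tag{7}$$
except with probability $\exp(-cc_0^2t/(d\Lambda))$. If $C_0$ is large, then w.o.p. (7) holds for all $w$ in a $1/d$-net of the unit sphere of size at most $(3d)^d$.

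Suppose that $A_n$ has a unit eigenvector $w_0$ with eigenvalue less than $\lambda_0t$. Choose its sign so that $w_0\cdot M_n\le0$, and let $w$ be a net point within $1/d$ of it. By Proposition 11 and Cauchy–Schwarz,
$$w^TA_nw\le3\lambda_0t,\qquad\sum_{k\le n}(w\cdot X_k)^+\le\sum_{k\le n}|w_0\cdot(X_k-M_n)|+\frac{Cn}{\sqrt d}\le3\sqrt{\lambda_0}\,t. \tag{8}$$
In particular, $1/\phi_k\le3\lambda_0t$ and $m_k\ge1$ for $t\le k\le n$. We now make three estimates.

*The moves.* Expand $f$ to second order. By Lemma 6, the linear term in $\mathbf E[F_k'-F_k\mid\mathcal F_k]$ is
$$-\ell^2\,\frac{m_k}{kr_k}\,f'(\psi_k/r_k)\,\mathbf E[\alpha^+w\cdot(X_k+Z_k)\mid\mathcal F_k].$$
Here $m_k/(kr_k)\le1$, $f'\ge0$, and $w\cdot Z_k$ has variance $O(1/d)$. For the quadratic term, use $dm_ks_k^2=\ell^2t/k$ and the last bound in Lemma 6. The remainder is $O(dm_ks_k^3)=O(d^{-1/2})$. So for some constant $c_0>0$,
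$$\mathbf E[F_k'-F_k\mid\mathcal F_k]\ge c_0-C\mathbf 1_{|\psi_k|>r_k}-C(w\cdot X_k)^+-Cd^{-1/2}. \tag{9}$$

*The adaptations.* By (6), $r_k/r_{k+1}\in[1,1+v_k]$. So adaptation multiplies the argument of $f$ by a factor in $[\frac k{k+1}(1+v_k)^{-1},1]$. The function $xf'(x)$ is bounded, and $m_k$ is nonincreasing. Hence
$$\sum_{k=t}^{n-1}|F_{k+1}-F_k'|\lesssim d\Lambda\Big(1+\log\frac{\det A_n}{\det A_t}\Big)\lesssim d^2\Lambda L, \tag{10}$$
where we used $A_t\succeq I/\kappa$ and $\operatorname{tr}A_n\le K_1dn$.

*The times with $|\psi_k|>r_k$.* The Sherman–Morrison formula gives $\phi_{k-1}-\phi_k\ge\psi_k^2$. At such a time, therefore,
$$\phi_{k-1}\ge\phi_k\big(1+\min(\phi_k,\Lambda/t)\big).$$
If $\phi_k\ge\Lambda/t$, then $\log\phi$ drops by at least $\Lambda/(2t)$. Since $\phi_t\le\kappa$, this happens $O(tL/\Lambda)$ times. Otherwise $1/\phi$ rises by at least $1/2$, which happens at most $6\lambda_0t$ times.

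Now $|F_n-F_t|\lesssim d\Lambda$. Combining this count with (7)–(10) gives
$$t\lesssim t\big(L/\Lambda+\sqrt{\lambda_0}+d^{-1/2}\big)+d^2\Lambda L.$$
This is false if $\lambda_0$ is small, $C_2$ is large, and then $C_0$ is large. ∎

*Proof of Theorem 4(a).* It remains to bound $|X_n|$, for which we use a drift argument in the style of Hajek [9]. Let $T_0=\lceil C_0d^2L^2\rceil$. Choose $K'\ge K_1$ with $K'p(1)\ge8$, and put $K''=K'(1+K'/\lambda)$.

Suppose that $S_k\succeq\lambda I$, $\operatorname{tr}S_k\le K_1d$ and $|X_k|^2\ge K''d$. Then Lemma 7 gives $\mathbf P(\Delta_k\le-K'\mid\mathcal F_k)\ge p(1)$. Also $U_{k+1}-U_k\le E_k-K'\mathbf 1_{\Delta_k\le-K'}$. By Lemma 9, w.o.p.
$$U_n-U_j\le-2(n-j)+2\log^4d$$
whenever $T_0\le j<n\le d^q$ and $|X_k|^2\ge K''d$ for all $j\le k<n$.

By (4), $U_{T_0}\lesssim T_0$, so such a stretch cannot last from $T_0$ to $CT_0$. Any later stretch begins with $U_j\le K''d/2+\log^2d$. Hence $|X_n|^2\lesssim d$ for $n\ge CT_0$. ∎

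*Proof of Theorem 4(b).* Let $G_k=Y_k^TS_k^{-1}Y_k$ and $G_k'=V_k^TS_k^{-1}V_k$. Let $J_k$ be the indicator that the bounds of Proposition 11 hold up to time $k$. By Lemma 6,
$$\mathbf E[G_k'-G_k\mid\mathcal F_k]\le\ell^2-\frac{\ell^2}d\,\mathbf E[\alpha^+(2Y_k+Z_k)\cdot(X_k+Z_k)\mid\mathcal F_k].$$
Completing the square shows that the scalar product is at least $-|2M_k+Z_k|^2/8$. So the right side is at most $C$ when $J_k=1$.

Next, $v_k=G_k'/(k+1)$. By (6), $G_{k+1}\le g_k(G_k')$, where $g_k(x)=x/(1+x/(k+1))$ is concave and increasing. Thus $y_k=\mathbf E[J_kG_k]$ satisfies $y_1=0$ and $y_{k+1}\le g_k(y_k+C)$. Induction gives $y_k\le\sqrt{2Ck}$, and hence $\sum_{k<n}\mathbf E[J_kv_k]\lesssim\sqrt n$.

By Markov's inequality and (6), with probability at least $1-\epsilon$,
$$\log(\det A_n/\det A_1)\le C\sqrt n/\epsilon.$$
Take $n=\lfloor c_\epsilon d^2L^2\rfloor$, with $c_\epsilon$ so small that this bound is at most $dL/2$. Then for $d\le k\le n$, we have $\det(S_k)^{1/d}\le e^{L/2}/(\kappa k)\le(\kappa d)^{-1/2}$. ∎

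This $\sqrt n$ growth is a counterpart of the rate found by Vihola [18] for a flat target.

## 7. Comparison with a nonadaptive chain

Call a time *stable* if (1) holds at that time. If all times in $[m,j]$ are stable, then (2) gives
$$\|S_j-S_m\|_1\lesssim(j-m)d/m. \tag{11}$$
Let $\Pi_S$ be the law of $T+1$ consecutive states of the stationary chain $P_S$. We may enlarge $C_1$ in Theorem 4 without changing $\lambda$ or $K$, and we do so in the next proof.

**Lemma 13.** *For $T_1\le m\le d^q$, let $\varepsilon_m^2=T^3d^2/m^2$. There is an $\mathcal F_m$-measurable $\theta_m\ge0$, with negligible mean, such that for all measurable sets $B$ of paths,*
$$\mathbf P\big((X_{m+T},\dots,X_{m+2T})\in B\mid\mathcal F_m\big)\le2e^{C\varepsilon_m^2}\,\Pi_{S_m}(B)^{1/4}+\theta_m.$$

*Proof.* Condition on $\mathcal F_m$. Modify the algorithm so that it uses $S_m$ from the first unstable time onwards. We put the conditional probability of an unstable time in $[m,m+2T]$ into $\theta_m$, and so may assume that $m$ is stable.

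By (11), the modified algorithm always uses a matrix within $CTd/m$ of $S_m$ in Frobenius norm. This is at most $\lambda/2$ when $C_1$ is large. By Lemma 10, each of its steps has $\chi^2$-divergence $O(T^2d^2/m^2)$ from the corresponding step of $P_{S_m}$. So its likelihood ratio over $2T$ steps, relative to the chain $P_{S_m}$ started at $X_m$, has second moment at most $e^{C\varepsilon_m^2}$.

By Lemma 8 and Cauchy–Schwarz, the latter chain gives $B$ probability at most $(2\Pi_{S_m}(B))^{1/2}+e^{-cT}$. A second use of Cauchy–Schwarz gives the stated bound, with an extra term $e^{C\varepsilon_m^2-cT/2}$. This term is negligible for large $C_1$, because $\varepsilon_m^2\lesssim T/C_1^2$. ∎

Call a pair $(x,S)$ *good* if
$$S\succeq\tfrac\lambda2I,\qquad\|S-I\|_1\le d^{0.78},\qquad|x^TS^ix-d|\le d^{0.8}\quad(i=-1,0,1).$$
For a good pair,
$$|(S^{-1}-I)x|^2\lesssim x^T(S+S^{-1}-2I)x\lesssim d^{0.8}. \tag{12}$$

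**Proposition 14.** *W.o.p., the following hold for all $d^{5/2}/(2\log d)\le n\le d^q$. We have $|M_n|\le d^{0.3}$ and $\big||X_n|^2-d\big|\le\sqrt d\log^5d$. Moreover, $(X_n,S)$ is good for every symmetric $S$ with $\|S-S_n\|_1\le d^{-1/4}$.*

*Proof.* We first show that $\|S_n-I\|_1\le d^{0.76}$ and $|M_n|\le d^{0.3}$ for $n\ge d^{5/2}/(3\log d)$. Write
$$S_n-I=\frac{A_1}n-M_nM_n^T+\frac1n\sum_{k\le n}(X_kX_k^T-I).$$
By Proposition 11, the terms with $k\le2T_1$ contribute $O(dT_1/n)=O(d^{3/4}\log d)$ in trace norm.

For $k>2T_1$, let $H_k=(X_kX_k^T-I)\mathbf 1_{|X_k|^2\le Kd}$ and $\bar H_k=\mathbf E[H_k\mid\mathcal F_{k-T}]$. Choose an $\mathcal F_{k-T}$-measurable symmetric $B$ with $\|B\|\le1$ and $\operatorname{tr}(B\bar H_k)=\|\bar H_k\|_1$. Apply Lemma 13 and (3), with $u=C'\varepsilon_{k-T}^2+\log^2d$ for a large constant $C'$. This gives $|\operatorname{tr}(BH_k)|\lesssim\sqrt{du}+u$ w.o.p. Taking conditional expectations, w.o.p.
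$$\|\bar H_k\|_1\lesssim(\sqrt d+d^3/k)\log^4d.$$
These terms contribute $O(\sqrt d\log^6d)$ to the average.

Along each residue class modulo $T$, the matrices $H_k-\bar H_k$ are martingale differences with Frobenius norm $O(d)$. By Azuma's inequality, w.o.p. their total contribution has Frobenius norm $O(d\sqrt{T/n}\log d)$. Its trace norm is therefore $O(d^{3/4}\log^3d)$.

The same decomposition applies to $M_n$. The initial terms contribute $O(\sqrt d\,T_1/n)=O(d^{1/4}\log d)$. The conditional means have norm $O(\varepsilon_{k-T}+\log d)$, by Lemma 13 applied to a linear form, and so contribute $O(\log^5d)$. The martingale part is $o(1)$. This proves both claims.

Finally, $\varepsilon_{n-T}^2\lesssim\log^8d$ in the stated range. Apply Lemma 13 and (3) with $u=\log^9d$ and $B=S_{n-T}^i$ for $i=-1,0,1$. This gives the bound on $|X_n|^2$, and also $|X_n^TS_{n-T}^iX_n-d|\le d^{0.77}$. By (11), replacing $S_{n-T}$ by $S$ changes these forms by $O(d^{3/4})$. ∎

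## 8. The covariance as seen from the current state

Put $\rho=1-h/(2d)$. We first show that in any one fixed direction, a Metropolis path decays like $\rho^i$, up to errors much smaller than $\sqrt d$.

**Lemma 15.** *Fix $S$, $W_0$, a time $j$ and a unit vector $v$. Let $W_{i+1}$ be drawn from $P_{S^{(i)}}(W_i,\cdot)$, where $S^{(i)}$ may depend on the past. Let $\Omega$ be the event that, for all $i\le j$, the pairs $(W_i,S)$ and $(W_i,S^{(i)})$ are good and $\|S^{(i)}-S\|\le d^{-1/4}$. Then*
$$\mathbf P\big(\Omega,\ |v\cdot(W_j-\rho^jW_0)|>d^{0.41}\big)\le e^{-\sqrt d}.$$

*Proof.* Consider a step from a good pair, and write $\Delta=\sigma\zeta+a+\xi$. Here $\sigma\zeta=W_i\cdot Z$ with $\zeta$ standard normal, and $a=\mathbf E|Z|^2/2$. Goodness gives
$$\sigma=\ell+O(d^{-0.2}),\qquad a=\ell^2/2+O(d^{-0.2}),\qquad\mathbf E\xi^2\lesssim d^{-0.44}.$$
The function $e^{-x}\mathbf 1_{x>0}$ is bounded, and is Lipschitz on each side of $0$. Splitting according to whether $|\xi|\le d^{-0.14}$, we get
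$$\mathbf E\alpha^+=\mathbf E\big[e^{-\ell\zeta-\ell^2/2};\ \ell\zeta+\ell^2/2>0\big]+O(d^{-0.14})=\Phi(-\ell/2)+O(d^{-0.14}).$$

Let $u=S^{-1}v$. By (12), $u\cdot W_i=v\cdot W_i+O(d^{0.4})$ on $\Omega$. Also $S^{(i)}u=v+O(d^{-1/4})$. By Lemma 6, the conditional mean of $u\cdot(W_{i+1}-W_i)$ is therefore
$$-\frac{\ell^2}d\,\mathbf E\big[\alpha^+u^TS^{(i)}(W_i+Z)\big]=-\frac h{2d}\,u\cdot W_i+O(d^{-0.6}).$$
Until the conditions defining $\Omega$ fail, the centred increments are conditionally sub-Gaussian with variance parameter $O(1/d)$.

Solving the recursion, on $\Omega$ the quantity $u\cdot(W_j-\rho^jW_0)$ equals $O(d^{0.4})$ plus a sub-Gaussian variable with parameter $O(1)$. Replacing $u$ by $v$ costs another $O(d^{0.4})$. ∎

Now fix $n$ as in Theorem 1, and set
$$N=\lceil d\log^{10}d\rceil,\qquad m=n-N-2T,\qquad\gamma=\frac d{hn},\qquad\bar S=S_m+\gamma X_mX_m^T.$$
For $n-N\le k<n$, let $\mathcal H_k=\mathcal F_m\vee\sigma(X_k)$. Let $\Omega_k$ be the event that (1) and the conclusions of Proposition 14 hold throughout $[m,k]$. Write $\mathbf E'$ for expectation conditional on $\mathcal H_k$ and $\Omega_k$. W.o.p., $\mathbf P(\Omega_k^c\mid\mathcal H_k)$ is negligible.

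The following is the key to Theorem 1.

**Proposition 16.** *W.o.p., $\ \big\|\mathbf E'S_k-\bar S-\gamma X_kX_k^T\big\|_F\lesssim Nd^{0.91}/n$.*

*Proof.* For $m<j\le k$, define
$$\hat X_j=\begin{cases}\rho^{j-m}X_m,&j\le k-T,\\ \rho^{k-j}X_k,&j>k-T,\end{cases}\qquad\qquad\xi_j=X_j-\hat X_j.$$
We claim that for any $\mathcal H_k$-measurable unit vector $V$, w.o.p.
$$|V\cdot\xi_j|\le d^{0.41}. \tag{13}$$
Write $V=v(X_k)$, where the function $v$ is determined by $\mathcal F_m$.

First let $j\le k-T$. Apply Lemma 15, conditionally on $\mathcal F_m$, to the adaptive process with $S=S_m$. The event $\Omega$ holds w.o.p., by (11) and Proposition 14. Let $B=\{x:|v(x)\cdot\xi_j|>d^{0.41}\}$ on $\Omega$, and $B=\emptyset$ otherwise. This set is $\mathcal F_{k-T}$-measurable. By Fubini's theorem, $\mathbf E\,\pi(B)\le e^{-\sqrt d}$, so $\pi(B)\le e^{-\sqrt d/2}$ w.o.p. Lemma 13, applied at time $k-T$, shows that $X_k\notin B$ w.o.p.

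Now let $j>k-T$. Condition on $\mathcal F_{k-2T}$, which contains $\mathcal F_m$, and put $S=S_{k-2T}$. By reversibility, under $\Pi_S$ the path read backwards from its endpoint is a $P_S$ chain. Apply Lemma 15 conditionally on that endpoint. It shows that the $\Pi_S$-probability that all pairs $(X_i,S)$ are good but (13) fails is at most $e^{-\sqrt d}$. Lemma 13 and Proposition 14 transfer this to the adaptive process. This proves the claim.

Take $V$ to be a top eigenvector of $\Xi_j=\mathbf E'[\xi_j\xi_j^T]$. Since $|\xi_j|^2\lesssim d$ on $\Omega_k$, the claim gives $\|\Xi_j\|\lesssim d^{0.82}$ w.o.p., while $\operatorname{tr}\Xi_j\lesssim d$. Hence $\|\Xi_j\|_F\lesssim d^{0.91}$ and $|\mathbf E'\xi_j|\lesssim d^{0.41}$. As $\hat X_j$ is $\mathcal H_k$-measurable,
$$\big\|\mathbf E'[X_jX_j^T]-\hat X_j\hat X_j^T\big\|_F\lesssim d^{0.91}.$$

On $\Omega_k$ we have $|M_j|\le d^{0.3}$ and $\|S_m\|_F\lesssim d^{0.78}$. So (2) gives, in Frobenius norm,
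$$S_k=S_m+\frac1n\sum_{j=m+1}^kX_jX_j^T+O(Nd^{0.8}/n).$$
Each of the two ranges of $j$ has length at least $T$. The squared coefficients in $\hat X_j$ therefore sum to $d/h+O(1)$ over each range. The result follows. ∎

## 9. Proof of Theorem 1

Put $\eta=\gamma d=d^2/(hn)$ and $\pi_\eta=N(0,I/(1+\eta))$. Condition on $\mathcal F_m$, and assume that time $m$ is stable. Write $\langle u,w\rangle=u^T\bar S^{-1}w$, and define
$$\tilde S(x)=\bar S+\gamma xx^T\mathbf 1_{\gamma\langle x,x\rangle\le1},\qquad\tilde P(x,\cdot)=P_{\tilde S(x)}(x,\cdot).$$
The kernel $\tilde P$ has a position-dependent proposal but no Hastings correction. We show that it is almost reversible for $\pi_\eta$. Let $\mathsf H$ denote Hellinger distance, defined by $\mathsf H(\nu,\nu')^2=\int(\sqrt{d\nu}-\sqrt{d\nu'})^2$.

**Lemma 17.** *There is a $\pi_\eta$-reversible kernel $R$, with norm at most $1-c/d$ on the mean-zero functions in $L^2(\pi_\eta)$, such that whenever $(x,\bar S)$ is good,*
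$$\mathsf H\big(\tilde P(x,\cdot),R(x,\cdot)\big)\lesssim\eta\,d^{-0.1}\log d.$$

*Proof.* Let $g(x,y)$ be the proposal density of $\tilde P$. With $\Delta=U(y)-U(x)$, put $\tilde p(x,y)=g(x,y)\min(1,e^{-\Delta})$. Let $R$ have off-diagonal density
$$r(x,y)=\min\{\tilde p(x,y),\ \pi_\eta(y)\tilde p(y,x)/\pi_\eta(x)\},$$
with the remaining mass at $x$. Then $R$ is $\pi_\eta$-reversible, and
$$\frac{r(x,y)}{\tilde p(x,y)}=\min(1,e^{\Theta-\eta\Delta}),\qquad\text{where }\Theta=\log\frac{g(y,x)}{g(x,y)}. \tag{14}$$

Let $g_0$ be the $N(0,\ell^2\bar S/d)$ density. Since $\tilde S(x)\succeq\bar S$ and $\det\tilde S(x)\le2\det\bar S$, we have $g(x,y)\ge2^{-1/2}g_0(y-x)$. Hence
$$\pi_\eta(x)r(x,y)\ge2^{-1/2}g_0(y-x)\min\{\pi_\eta(x),\pi_\eta(y)\}.$$
The Dirichlet form of $R$ thus dominates a constant multiple of that of an ordinary Metropolis kernel for $\pi_\eta$. That kernel has gap at least $c/d$, by Lemma 8 and rescaling.

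Also $R(x,\{x\})\ge\tilde P(x,\{x\})\ge c$ for every $x$, because the increment $Z$ satisfies $x\cdot Z\ge0$ and $|Z|^2\ge c$ with probability at least $1/4$. This keeps the spectrum away from $-1$, and proves the norm bound.

Now let $(x,\bar S)$ be good, $Z\sim N(0,\ell^2\tilde S(x)/d)$ and $y=x+Z$. By (3) and (12), outside an event of negligible probability,
$$\langle x,Z\rangle=O(\log d),\qquad\langle x,Z\rangle-x\cdot Z=O(d^{-0.1}\log d),$$
and both $\langle Z,Z\rangle$ and $|Z|^2$ equal $\ell^2+O(d^{-0.2})$. In particular, $\gamma\langle x,x\rangle$ and $\gamma\langle y,y\rangle$ are $O(\eta)$, and they differ by $O(\gamma\log d)$.

The Sherman–Morrison formula gives
$$\Theta=\frac12\log\frac{1+\gamma\langle x,x\rangle}{1+\gamma\langle y,y\rangle}+\frac\eta{2\ell^2}\left(\frac{\langle y,Z\rangle^2}{1+\gamma\langle y,y\rangle}-\frac{\langle x,Z\rangle^2}{1+\gamma\langle x,x\rangle}\right).$$
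Moreover,
$$\langle y,Z\rangle^2-\langle x,Z\rangle^2=\langle Z,Z\rangle\big(2\langle x,Z\rangle+\langle Z,Z\rangle\big)=2\ell^2\Delta+O(d^{-0.1}\log d).$$
Since $\eta\lesssim d^{-1/2}\log d$, we conclude that
$$\Theta-\eta\Delta=O(\eta\,d^{-0.1}\log d).$$

By (14), this bounds the off-diagonal part of the Hellinger distance. It also bounds the difference of the two atoms at $x$. Both atoms are at least $c$, so their square roots differ by the same order. Negligible terms are absorbed because $\eta\ge d^{2-q}/h$. ∎

*Proof of Theorem 1.* We use a discrete form of Gyöngy's Markovian projection [6]. Let $\nu_k$ be the law of $X_k$ given $\mathcal F_m$, and put
$$\bar P_k(x,\cdot)=\mathbf E\big[P_{S_k}(x,\cdot)\mid\mathcal F_m,\ X_k=x\big].$$
Then $\nu_{k+1}=\nu_k\bar P_k$ exactly.

Let $n-N\le k<n$. On $\Omega_k$, (11) gives $\|S_k-\tilde S(X_k)\|_F\lesssim Nd/n$, and the pair $(X_k,\bar S)$ is good. Apply Lemma 10 under $\mathbf E'$ to
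$$D=\tilde S(X_k)^{-1/2}\big(S_k-\tilde S(X_k)\big)\tilde S(X_k)^{-1/2}.$$
The acceptance rule is the same for every proposal matrix, so it cannot increase the $\chi^2$-divergence. By Proposition 16, w.o.p.
$$\mathsf H\big(\bar P_k(X_k,\cdot),\tilde P(X_k,\cdot)\big)\lesssim\frac{Nd^{0.91}}n+\Big(\frac{Nd}n\Big)^2.$$
Together with Lemma 17, this shows that w.o.p.
$$\mathsf H\big(\bar P_k(x,\cdot),R(x,\cdot)\big)\le s:=C\eta\,d^{-0.09}\log^{10}d$$
for all $x$ outside a set $B_k$ of negligible $\nu_k$-measure.

Consider the Markov chain with initial law $\nu_{n-N}$ and kernels $\bar P_k$, whose marginals are the $\nu_k$. Replacing $\bar P_k$ by $R$ on $B_k$ changes its path law by at most $\sum_k\nu_k(B_k)$, which is negligible. The resulting path law has Hellinger affinity at least $(1-s^2/2)^N$ with that of the chain $R$. Therefore, w.o.p.,
$$\|\nu_n-\nu_{n-N}R^N\|_{TV}\le2s\sqrt N. \tag{15}$$

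It remains to show that $R$ mixes from $\nu_{n-N}$. We have $n-N=m+2T$, and $1+\chi^2(\pi,\pi_\eta)=(1-\eta^2)^{-d/2}\le e^{C\log^2d}$. So Lemma 13 and Cauchy–Schwarz give
$$\nu_{n-N}(B)\le e^{C\log^8d}\,\pi_\eta(B)^{1/8}+\theta_m\qquad\text{for all }B.$$
Hence w.o.p. all but a negligible part of $\nu_{n-N}$ has density at most $\exp(\log^9d)$ with respect to $\pi_\eta$. By Lemma 17, $R^N$ contracts mean-zero functions by a factor $\exp(-c\log^{10}d)$. Thus $\|\nu_{n-N}R^N-\pi_\eta\|_{TV}$ is negligible w.o.p.

Combining this with (15) and averaging over $\mathcal F_m$, we obtain
$$\|\mathcal L(X_n)-\pi_\eta\|_{TV}\lesssim\frac{d^{5/2}}n\,d^{-0.09}\log^{15}d.$$
For large $d$, this is at most $d^{-1/12}\,d^{5/2}/n$. ∎

## 10. Proofs of the corollaries

*Proof of Corollary 2.* The densities of $\pi$ and $\pi_\eta$ cross on the sphere $|x|^2=r_*$, where $r_*=d\log(1+\eta)/\eta$. Hence
$$\|\pi_\eta-\pi\|_{TV}=\mathbf P\big(r_*\le\chi_d^2\le(1+\eta)r_*\big).$$
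This interval has length $d\eta(1+O(\eta))$ and midpoint $d(1+O(\eta^2))$. The density of $(\chi_d^2-d)/\sqrt{2d}$ converges uniformly to the standard normal density. So the probability is
$$(1+o(1))\left[2\Phi\Big(\frac{\eta\sqrt d}{2\sqrt2}\Big)-1\right],\qquad\text{where }\eta\sqrt d=\frac1{h\tau}.$$
Since $1/\tau\le\log d$, the error $d^{-1/12}/\tau$ in Theorem 1 is of smaller order. The limiting profile is continuous and strictly decreasing in $\tau$, which gives the formula for $t_{\rm mix}$. ∎

*Proof of Corollary 3.* Truncate $|x|^2-d$ at $\pm\sqrt d\log^5d$. This changes its mean negligibly under $\pi_\eta$. The same is true under $\mathcal L(X_n)$, by Proposition 14 and the bound $U_n\le U_1+\sum_{k<n}E_k$. By Theorem 1, the two truncated means differ by $O(d^{-1/12}\log^5d\cdot d^3/n)=o(d\eta)$. Finally, the mean of $|x|^2$ under $\pi_\eta$ is $d/(1+\eta)$. ∎

*Proof of Corollary 5.* By Theorem 4(a), time $n$ is stable w.o.p. Apply Lemma 8 conditionally on $\mathcal F_n$. ∎
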